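\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\str}[1]{\overline{#1}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\title{Optimal-Time Compressed Indexing for\\ Gapped Consecutive Occurrences in Near-Cubic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gapped consecutive occurrence query gives two patterns of total length $m$ and a range $[a,b]$. It asks for the $\occ$ places where an occurrence of the first pattern is directly followed by one of the second, at a distance in $[a,b]$. For a text of length $N$ given as a straight-line program of size $g$, Gawrychowski, Gourdel, Starikovskaya, and Steiner [CPM 2023] handled the case $a=0$ in $O(g^5\log^5N)$ space, with a polylogarithmic overhead in the query time. They left smaller space and general ranges open. We give an index of size $O(g^3\log^6 g)$ that handles every range in optimal $O(m+\occ)$ time. On a pointer machine, the exponent $3$ is necessary for this query time, already for $a=0$. On the word RAM, a smaller exponent for general ranges would give a truly subcubic data structure for three-set disjointness with polylogarithmic query time.
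\end{abstract}

\section{Introduction}
A text index stores a string so that the occurrences of a pattern can be found without reading the string again. For a single pattern this is well understood, even when the text is compressed~\cite{CN12,CEKNP21}. Queries that relate the occurrences of two patterns are much harder. We study \emph{gapped indexing for consecutive occurrences}: given $P_1$, $P_2$, and $[a,b]$, list the pairs of an occurrence of $P_1$ and a subsequent occurrence of $P_2$ that are at a distance in $[a,b]$ and have no occurrence of either pattern between them. We write $N$ for the length of the text, $m=|P_1|+|P_2|$, and $\occ$ for the size of the output.

Navarro and Thankachan~\cite{NT16} solved the case $P_1=P_2$ in $O(N\log N)$ space and optimal time. For two different patterns, Bille et al.~\cite{BGPS21} obtained near-linear space with a query time polynomial in $N$. They also noted that $\tilde O(N^2)$ space suffices for near-optimal time, and used a reduction from set disjointness as evidence that this much is needed.

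Gawrychowski, Gourdel, Starikovskaya, and Steiner~\cite{GGSS23} showed that the polynomial dependence on $N$ disappears when the text is described by a small straight-line program (SLP). For an SLP of size $g$, their index occupies $O(g^5\log^5N)$ space and answers queries with $a=0$ in $O(m\log N+(1+\occ)\log^4N\log\log N)$ time. They asked whether less space is enough, and what the complexity is for arbitrary $a$. Later they showed how to find consecutive occurrences with no index, in time linear in $g+m+\occ$~\cite{GGSS24}. We are not aware of any improvement to their index. Our main result improves its space, its time, and the set of queries it supports.

\begin{theorem}\label{thm:main}
Let $S$ be a string represented by an SLP of size $g$. There is a data structure of size $O(g^3\log^6g)$ that, given patterns $P_1,P_2$ of total length $m$ and any range $[a,b]$, reports the $\occ$ consecutive occurrences of $P_1,P_2$ in $S$ with distance in $[a,b]$ in $O(m+\occ)$ worst-case time.
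\end{theorem}

In view of the uncompressed case, one would hope for $\tilde O(g^2)$ space. We give two reasons why the right exponent is $3$. The first is unconditional. It holds for pointer machines that must reach the non-terminals responsible for the output; Section~\ref{sec:pm} defines the model.

\begin{theorem}\label{thm:pm}
For every $\eps\in(0,1)$ there is $c>0$ such that, for infinitely many $g$, some string with an SLP of size $g$ and some integer $b$ have the following property. Every pointer-machine index that answers all queries with one-letter patterns and range $[0,b]$ by visiting at most $g^{1-\eps}+c\cdot\occ\cdot\log g$ nodes has at least $g^{3-\eps}$ nodes.
\end{theorem}

The second reason applies to the word RAM and allows a polylogarithmic overhead. In \emph{three-set disjointness}, we store a collection of sets of total size $n$, and a query asks whether three of them have a common element. To our knowledge, no solution with polylogarithmic query time and $O(n^{3-\eps})$ space is known; see~\cite{GKLP17} for hardness conjectures of this kind.

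\begin{theorem}\label{thm:ram}
Suppose that for some $\eps>0$ every SLP has an index of size $g^{3-\eps}\log^{O(1)}N$ that answers queries with one-letter patterns and $a=b$ in $(1+\occ)\log^{O(1)}N$ time. Then three-set disjointness can be solved in $\tilde O(n^{3-\eps})$ space with polylogarithmic query time.
\end{theorem}

Neither theorem excludes a truly subcubic word-RAM index for $a=0$, and we leave that case open. The distinction may matter: Smith~\cite{Smith} recently reported a polynomial separation between the two models for set intersection.

The exponent $5$ in~\cite{GGSS23} arises because each pattern falls into one of $\tilde O(g^2)$ classes, and information is stored for every pair of classes and every non-terminal. We instead group patterns into families in which a pattern is described by a point in the plane. For a fixed non-terminal, the points that behave alike form staircase regions, with $\tilde O(g)$ corners over all families. Pairing the regions of the two patterns gives $\tilde O(g^2)$ boxes per non-terminal. All coordinates are $O(m)$, which allows us to search the boxes in linear space and optimal time.

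Except in Theorem~\ref{thm:pm}, the model is the word RAM with $\Theta(\log N)$-bit words, and space is the number of words in the index. As in~\cite{GGSS23}, we do not bound the construction time.

\section{Preliminaries}\label{sec:prelim}
Positions start at $0$, and $S[i\dots j)$ is the \emph{fragment} $S[i]\cdots S[j-1]$, which \emph{starts} at $i$ and \emph{ends} at $j$. Patterns are non-empty. A position $q$ is an \emph{occurrence} of $P$ if $S[q\dots q+|P|)=P$. Occurrences $q_1\le q_2$ of $P_1$ and $P_2$ form a \emph{consecutive occurrence}, or \emph{co-occurrence}, if $P_1$ has no occurrence in $(q_1,q_2]$ and $P_2$ has none in $[q_1,q_2)$. Its \emph{distance} is $q_2-q_1$, and its \emph{window} is $S[q_1\dots q_2+|P_2|)$. Two patterns are \emph{incomparable} if neither is a substring of the other.

\begin{observation}\label{obs:order}\leavevmode
\begin{enumerate}
\item If $P_2$ occurs in $P_1$, first at position $f$, then the co-occurrences are the pairs $(q,q+f)$, where $q$ is an occurrence of $P_1$.
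\item Otherwise, whether $(q_1,q_2)$ is a co-occurrence depends only on the letters of its window.
\item If $P_1,P_2$ are incomparable, then an occurrence of $P_1$ and an occurrence of $P_2$ have different starts and different ends, and the one that starts first ends first.
\end{enumerate}
\end{observation}
\begin{proof}
In (1), $q+f$ is the first occurrence of $P_2$ from $q$ on. An occurrence of $P_1$ in $(q,q+f]$ would contain it at an offset smaller than $f$, which is impossible. In (2), an occurrence of $P_1$ in $[q_1,q_2]$ ends inside the window, since otherwise it would contain $P_2$. A violation of (3) would place one pattern inside the other.
\end{proof}

A string $X$ has \emph{a period} $p$ if $X[i]=X[i+p]$ wherever both are defined, and \emph{the period} of $X$ is the smallest such $p>0$. A \emph{$\tau$-run} is a fragment of length at least $3\tau$ whose period $p$ is at most $\tau$ and that cannot be extended in either direction with period $p$. The periodicity lemma~\cite{FW65} has the following standard consequence.

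\begin{fact}\label{fact:runs}
Two different $\tau$-runs of a string overlap in fewer than $2\tau$ positions. Hence their starts are more than $\tau$ apart, and so are their ends. If both have period $p$, they overlap in fewer than $p$ positions.
\end{fact}

\subsection{Grammars}
An SLP of size $g$ is an acyclic context-free grammar with $g$ non-terminals. Each has one production, either $A\to BC$ for non-terminals $B,C$ or $A\to\sigma$ for a letter $\sigma$. We write $\str A$ for the string derived from $A$; the initial symbol derives $S$. We assume that $g\ge4$ and that every non-terminal appears in the parse tree.

For each $A$, fix one node of the parse tree labeled $A$, and let $S[s_A\dots e_A)$ be the fragment below it. If $A\to BC$, its \emph{split} is $c_A=s_A+|\str B|$. Let $\Gamma$ consist of $0$, $N$, and all splits.

\begin{definition}[Relevant fragments]
A fragment $S[i\dots j)$ is \emph{relevant} for $A\to BC$ if $s_A\le i<c_A<j\le e_A$. For $A\to\sigma$, the only relevant fragment is $S[s_A\dots e_A)$. An occurrence is relevant if its fragment is, and a co-occurrence is relevant if its window is.
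\end{definition}

Take any non-empty fragment and the lowest node labeled by a non-terminal that covers it. Moving this node to the fixed node with the same label turns the fragment into a relevant one, of which we call it a \emph{copy}. So every fragment is a copy of exactly one relevant fragment. In particular, $S$ has at most $gk$ distinct substrings of length $k$. The next fact is the usual way of reporting secondary occurrences~\cite{CN12,CEKNP21}.

\begin{fact}\label{fact:copies}
Using $O(g)$ space, given $A$ and a fragment relevant for $A$, we can list its copies in time linear in their number.
\end{fact}
\begin{proof}
The copies correspond to the upward paths from $A$ to the initial symbol in the acyclic multigraph of the grammar. Shortcut all chains of non-terminals with a single upward edge, and store the accumulated shifts. A depth-first enumeration of the paths then branches at every step except possibly the first.
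\end{proof}

\subsection{Tries}\label{sec:tries}
Throughout the paper, $L=g\lceil\log g\rceil^2$. Consider the uncompacted trie of all substrings of $S$ of length at most $L$. It has $O(gL^2)$ nodes and $O(gL)$ leaves. Decompose it into heavy paths, by continuing from each node to a child with the most leaves below it. Then cut these paths just above every depth that is a power of two. We call the resulting pieces \emph{right segments}. The same construction on the reversed substrings gives \emph{left segments}. Every substring $X$ of length at most $L$ thus belongs to one segment of each kind, and all strings in these two segments have length at most $2|X|$.

For a right segment $h$ and a position $z$, let $r(h,z)$ be the length of the longest common prefix of $S[z\dots N)$ and the longest string of $h$. For a left segment $h$, let $\ell(h,z)$ be the length of the longest common suffix of $S[0\dots z)$ and the longest string of $h$. A string $X$ of a right segment $h$ has an occurrence starting at $z$ iff $|X|\le r(h,z)$. A string $X$ of a left segment $h$ has an occurrence ending at $z$ iff $|X|\le\ell(h,z)$. We say that $h$ \emph{meets} $z$ if this holds for some $X\in h$. Every root-to-leaf path visits $O(\log g)$ segments, so each position is met by $O(\log g)$ segments.

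\subsection{Box Reporting}
A \emph{box} is a product of integer intervals, which may be unbounded. A \emph{record} consists of a box, a \emph{value} in $[0,N]$, and $O(1)$ further words. Alstrup, Brodal, and Rauhe~\cite{ABR01} showed how to store a set of word-sized integers in linear space so that the $t$ integers in a query interval are reported in $O(1+t)$ time. We combine this with the multilevel ranges of Bentley and Maurer~\cite{BM80}.

\begin{lemma}\label{lem:box}
Let $k$ be a constant and $M\ge1$. A set of records with boxes in $\Z^k$ can be stored in linear space so that, given a point of $[-M,M]^k$ and an interval $I$, the $t$ records whose box contains the point and whose value lies in $I$ are reported in $O(M+t)$ time.
\end{lemma}
\begin{proof}
Clip the boxes to $[-M,M]^k$, and view each non-empty one as the point of $[-M,M]^{2k}$ formed by its endpoints. A query then selects a product of $2k$ intervals. Build a $B$-ary tree of height $2k$ over $[-M,M]$, where $B=\lceil(2M+1)^{1/(2k)}\rceil$. A \emph{cell} is a product of the intervals of $2k$ tree nodes. Each record lies in $(2k+1)^{2k}=O(1)$ cells, and each query range is a disjoint union of $O(B^{2k})=O(M)$ cells. We keep the non-empty cells in a perfect hash table~\cite{FKS84}. For each of them we store the structure of~\cite{ABR01} on the values of its records, with a list of records for every value.
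\end{proof}

\section{Families of patterns and their occurrences}\label{sec:families}
In this section we describe the occurrences of all patterns of length at most $L$ by $\tilde O(g)$ planar shapes. A \emph{quadrant} is a set $Q(\ell,r)=\{(\alpha,\beta)\in\Z^2:\alpha\le\ell,\ \beta\le r\}$, where $\ell,r\in\Z\cup\{\infty\}$. A \emph{step function} is a function on $\Z$ that is constant up to some threshold and constant after it.

\begin{theorem}\label{thm:families}
The non-empty substrings of $S$ of length at most $L$ can be partitioned into \emph{families}, and each such substring $P$ can be given \emph{offsets} $\alpha,\beta\in[0,|P|]$, as follows. A family $F$ has a \emph{scale} $\tau\le L/4$, with $\tau\le|P|<8\tau$ for all $P\in F$, and a sequence of \emph{clusters}. A cluster $\kappa$ has two positions $u_\kappa,v_\kappa$, two step functions $\first_\kappa,\last_\kappa$, and a \emph{shape} $C_\kappa$ that is a union of at most two quadrants.
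\begin{enumerate}
\item Each occurrence of $P\in F$ belongs to exactly one cluster. Occurrences of $P$ in earlier clusters precede those in later ones, and successive occurrences within a cluster are at most $\tau$ apart.
\item A cluster $\kappa$ contains an occurrence of $P$ iff $(\alpha,\beta)\in C_\kappa$. In that case the first one starts at $\first_\kappa(\alpha)-\alpha$, which is within $8\tau$ of $u_\kappa$. The last one ends at $\last_\kappa(\beta)+\beta$, which is within $8\tau$ of $v_\kappa$.
\item Both $u_\kappa$ and $v_\kappa$ grow by at least $\tau$ from one cluster to the next.
\item If $n_F$ is the number of distinct shapes among the clusters of $F$, then $\sum_Fn_F=O(g\log^3g)$.
\end{enumerate}
\end{theorem}

The number of clusters may be exponential in $g$; they are not stored.

\subsection{Proof of Theorem~\ref{thm:families}}
Each of the $O(g)$ substrings $P$ with $|P|\le3$ forms its own family, with $\tau=1$, $\alpha=0$, and $\beta=|P|$. Every occurrence $z$ is a cluster of shape $\Z^2$, with $u$, $v$, $\first$, and $\last$ all equal to $z$.

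The scale of a longer substring $P$ is the power of two $\tau$ with $4\tau\le|P|<8\tau$. There are $O(\log g)$ scales, so we fix $\tau$ and show that it contributes $O(g\log^2g)$ to the sum in (4). A \emph{gram} is a string of length $3\tau$. We call a gram or a pattern \emph{periodic} if its period is at most $\tau$.

\paragraph{Non-periodic patterns.}
We select one gram in each pattern, in the manner of string synchronizing sets~\cite{KK19}. A non-periodic pattern $P$ contains a non-periodic gram. Otherwise, since neighboring grams overlap in at least $2\tau$ positions, Fact~\ref{fact:runs} would put all of them in one $\tau$-run. Order the distinct grams of $S$ uniformly at random.
\begin{itemize}
\item If $P$ also contains a periodic gram, select the leftmost non-periodic gram of $P$ that starts one position before or after a periodic gram of $P$.
\item Otherwise, select the smallest of the first $\tau+1$ grams of $P$. These grams are distinct, because two occurrences of a non-periodic gram are more than $\tau$ apart.
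\end{itemize}
Let $\alpha$ be the position of the selected gram in $P$, and let $\beta=|P|-\alpha$. For every occurrence $q$ of $P$, we call $q+\alpha$ its \emph{anchor}.

We first count the anchors within $8\tau$ of $\Gamma$. If the first rule makes $z$ an anchor, then a $\tau$-run starts at $z+1$ or ends at $z-1+3\tau$. By Fact~\ref{fact:runs}, there are $O(g)$ such positions within $8\tau$ of $\Gamma$. If the second rule makes $z$ an anchor, then in one of the intervals $[z-\lceil\tau/2\rceil,z]$ and $[z,z+\lceil\tau/2\rceil]$ all positions start distinct grams, and the gram at $z$ is the smallest. For a fixed $z$ this has probability at most $4/\tau$. There are $O(g\tau)$ positions to consider, so we can fix an order with $O(g)$ anchors within $8\tau$ of $\Gamma$.

The family of $P$ is determined by $\tau$, the left segment $h$ of $P[0\dots\alpha)$, and the right segment $h'$ of $P[\alpha\dots|P|)$. Its clusters are the anchors of the occurrences of its members, from left to right, and an occurrence belongs to its own anchor. For a cluster $z$, we set $u$, $v$, $\first$, and $\last$ equal to $z$, and
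\[C_z=Q\bigl(\min\{\ell(h,z),8\tau\},\ \min\{r(h',z),8\tau\}\bigr).\]
Properties (1) and (2) follow from Section~\ref{sec:tries}. The segment $h'$ determines the selected gram. So the same non-periodic gram starts at all clusters of a family, which gives (3).

A position $z$ is a cluster of $O(\log^2g)$ families, since both segments must meet $z$. These families, and the shapes of $z$ in them, are determined by $S[z-8\tau\dots z+8\tau)$. Unless $z$ is within $8\tau$ of $0$ or $N$, this fragment is a copy of a relevant one, whose center is within $8\tau$ of a split. Thus every shape of every family already appears at one of the $O(g)$ anchors near $\Gamma$, for a total of $O(g\log^2g)$.

\paragraph{Periodic patterns.}
Let $P$ have period $p\le\tau$. Its \emph{root} $R$ is the lexicographically smallest rotation of $P[0\dots p)$. As $R$ is primitive, we can write $P=UR^kV$ in a unique way, with $U$ a proper suffix and $V$ a proper prefix of $R$. We call $k$ the \emph{exponent} of $P$, and set $\alpha=|U|$ and $\beta=|V|$.

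Every occurrence of $P$ lies in exactly one $\tau$-run, and this run has root $R$. Write such a run as $\kappa=U'R^{k'}V'$ in the same way. Let $\ell=|U'|$ and $r=|V'|$, and let $u_\kappa$ and $v_\kappa$ be the start and the end of $R^{k'}$ in $S$. An occurrence of $P$ must align its copies of $R$ with those of $\kappa$. Writing $[\cdot]$ for the indicator of a condition, $P$ therefore occurs in $\kappa$ iff
\begin{equation}\label{eq:run}
[\alpha>\ell]+[\beta>r]\le k'-k.
\end{equation}
Its occurrences there are $p$ apart, and the extreme ones are as stated in (2) for
\[\first_\kappa(\alpha)=u_\kappa+p\cdot[\alpha>\ell],\qquad\last_\kappa(\beta)=v_\kappa-p\cdot[\beta>r].\]

Fix $R$. Call $k$ \emph{critical} if some $\tau$-run with root $R$ has exponent $k$ or $k+1$. Partition the positive integers into critical singletons and maximal intervals of non-critical numbers. For each part $K$, the patterns of scale $\tau$ with root $R$ and exponent in $K$ form a family, if there are any. Its clusters are the $\tau$-runs with root $R$ and exponent $k'\ge\min K$, from left to right.

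If $k'\ge\max K+2$, then \eqref{eq:run} always holds, and the shape is $\Z^2$. Otherwise $K$ must be a critical singleton $\{k\}$. The shape is then $Q(\ell,r)$ for $k'=k$, and $Q(\ell,\infty)\cup Q(\infty,r)$ for $k'=k+1$. This proves (2). Two runs with root $R$ overlap in fewer than $p\le\tau$ positions, so their starts, and their ends, are more than $2\tau$ apart. This gives (1) and (3).

Let $\nu_R$ be the number of distinct strings of length less than $11\tau$ that appear as $\tau$-runs with root $R$. A pattern has exponent $k<8\tau/p$, so a run of exponent $k$ or $k+1$ is shorter than $(k+3)p<11\tau$. Hence at most $2\nu_R$ numbers below $8\tau/p$ are critical, and $R$ has $O(1+\nu_R)$ families. Each of the $\nu_R$ strings gives a shape other than $\Z^2$ in at most two families. So $R$ contributes $O(1+\nu_R)$ in total.

Finally, $\sum_R(1+\nu_R)=O(g)$. Every root in use is the root of a $\tau$-run containing a split, because every pattern has a relevant occurrence. A $\tau$-run either touches an end of $S$, or is, together with its two neighboring letters, a copy of a relevant fragment. In both cases an equal $\tau$-run touches a position of $\Gamma$. By Fact~\ref{fact:runs}, only $O(g)$ $\tau$-runs touch $\Gamma$. \qed

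\section{Compressed Indexing for Gapped Co-occurrences}\label{sec:index}
We now prove Theorem~\ref{thm:main}. Long patterns leave enough time to process the whole grammar, so they need no index. The following weaker form of the result of~\cite{GGSS24} suffices. We prove it in Appendix~\ref{app:long} to keep the paper self-contained.

\begin{lemma}\label{lem:long}
With a data structure of size $O(g)$, every query can be answered in $O(m+g\log^2m+\occ)$ time.
\end{lemma}

\subsection{Combinatorial observations}
Assume that $P_1,P_2$ are substrings of $S$ of length at most $L$ and that $P_2$ does not occur in $P_1$. A co-occurrence is \emph{near} if its distance is at most $20L$, and \emph{far} otherwise. Near relevant co-occurrences have few possible positions, so we concentrate on the far ones. The \emph{cuts} of a non-terminal $A\to BC$ are the integers $c_A-5L$ and $c_A+5L$.

\begin{claim}\label{claim:cut}
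If a far co-occurrence $(q_1,q_2)$ is relevant for $A$, then $q_1+5L\le c\le q_2-4L$ for some cut $c$ of $A$.
\end{claim}
\begin{proof}
We have $q_1<c_A<q_2+L$. If $q_1\le c_A-10L$, take $c=c_A-5L$. Otherwise $q_2>c_A+10L$, and we take $c=c_A+5L$.
\end{proof}

\begin{claim}\label{claim:nested}
Suppose that $P_1$ occurs in $P_2$, first at position $f$. If $f=0$, there are no far co-occurrences. If $f>0$, then $(q_1,q_2)$ is a co-occurrence iff $q_2$ is an occurrence of $P_2$ and $q_1$ is the last occurrence of $P_1$ before $q_2+f$.
\end{claim}
\begin{proof}
If $f=0$, every co-occurrence has $q_1=q_2$. Let $f>0$ and let $q_2$ be an occurrence of $P_2$. Then $P_1$ has no occurrence in $[q_2,q_2+f)$, so the condition on $q_1$ says that it is the last occurrence of $P_1$ up to $q_2$. Under this condition $P_2$ has no occurrence $q\in[q_1,q_2)$, since $q+f$ would be an occurrence of $P_1$ in $(q_1,q_2+f)$.
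\end{proof}

It remains to treat incomparable patterns. We need one fact about quadrants.

\begin{claim}\label{claim:stair}
Let $Q$ be a quadrant and $\mathcal U$ a finite set of quadrants. If $t$ of the inclusion-maximal members of $\mathcal U$ are proper subsets of $Q$, then $Q\setminus\bigcup\mathcal U$ is a disjoint union of at most $t+1$ boxes.
\end{claim}
\begin{proof}
Each of the other maximal members covers $Q$ or cuts an axis-parallel half-plane off it, so removing them leaves a box. Split this box at the right sides of the $t$ remaining members. What is left of each strip after removing them is a box.
\end{proof}

Let $P_i$ belong to a family $F_i$ of scale $\tau_i$ and have offsets $\alpha_i,\beta_i$. Put $\Delta=|P_1|-\beta_1-\alpha_2$, and define the \emph{query point}
\[(\alpha_1,\ \beta_1,\ \alpha_2,\ \beta_2,\ \alpha_1-\alpha_2,\ \beta_1-\beta_2,\ |P_1|-\beta_1,\ |P_2|-\alpha_2,\ \Delta)\in\Z^9.\]
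Its coordinates are at most $8(\tau_1+\tau_2)\le8m$ in absolute value. A condition on the query point is \emph{simple} if it is a Boolean combination of $O(1)$ comparisons of a coordinate with a constant. A simple condition describes a disjoint union of $O(1)$ boxes.

\begin{lemma}\label{lem:far}
For every non-terminal $A\to BC$ and families $F_1,F_2$, there is a list of $O(n_{F_1}n_{F_2})$ triples $(\mathcal B,x,y)$, where $\mathcal B\subseteq\Z^9$ is a box, with the following property. For all incomparable $P_1\in F_1$ and $P_2\in F_2$, the formulas
\begin{equation}\label{eq:q}
q_1=x+\beta_1-|P_1|,\qquad q_2=y-\alpha_2
\end{equation}
give a bijection between the triples whose box contains the query point and the far co-occurrences relevant for $A$. In particular, $q_2-q_1=y-x+\Delta$.
\end{lemma}
\begin{proof}
Let $(q_1,q_2)$ be a far co-occurrence. By Theorem~\ref{thm:families}(1), $q_1$ is the last occurrence of $P_1$ in its cluster $\kappa$, and $q_2$ is the first occurrence of $P_2$ in its cluster $\lambda$. Thus \eqref{eq:q} holds for $x=\last_\kappa(\beta_1)$ and $y=\first_\lambda(\alpha_2)$. We call $(\kappa,\lambda,x,y)$ the \emph{type} of the co-occurrence. We consider only the types of far co-occurrences that are relevant for $A$, over all incomparable pairs in $F_1\times F_2$. For each such type, we describe by disjoint boxes the queries that have such a co-occurrence of this type, and we create one triple per box. This gives the bijection.

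\paragraph{The boxes of one type.}
Fix $(\kappa,\lambda,x,y)$, and define $q_1,q_2$ by \eqref{eq:q}. Note that $q_1\le x\le q_1+|P_1|$ and $q_2\le y\le q_2+|P_2|$. By Theorem~\ref{thm:families} and Observation~\ref{obs:order}(3), the pair $(q_1,q_2)$ is a far co-occurrence of this type, relevant for $A$, iff all of the following hold:
\begin{itemize}
\item[(i)] $(\alpha_1,\beta_1)\in C_\kappa$ and $(\alpha_2,\beta_2)\in C_\lambda$;
\item[(ii)] $\last_\kappa(\beta_1)=x$, $\first_\lambda(\alpha_2)=y$, $q_2-q_1>20L$, and $s_A\le q_1<c_A<q_2+|P_2|\le e_A$;
\item[(iii)] $\first_{\kappa'}(\alpha_1)-\alpha_1>y-\alpha_2$ for every cluster $\kappa'$ after $\kappa$ with $(\alpha_1,\beta_1)\in C_{\kappa'}$;
\item[(iv)] $\last_{\lambda'}(\beta_2)+\beta_2<x+\beta_1$ for every cluster $\lambda'$ before $\lambda$ with $(\alpha_2,\beta_2)\in C_{\lambda'}$.
\end{itemize}
Conditions (i) and (ii) are simple. Assume that they hold, and let $\kappa'$ be a cluster as in (iii). If $u_{\kappa'}\le y-16\tau_1$, then its first occurrence of $P_1$ ends before $y$. That occurrence therefore starts before $q_2$, and the inequality in (iii) fails. If $u_{\kappa'}>y+8\tau_1$, the occurrence starts after $y$, and the inequality holds. By Theorem~\ref{thm:families}(3), only $O(1)$ clusters fall into neither case, and each of them imposes a simple condition.

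Likewise, let $\lambda'$ be as in (iv). If $v_{\lambda'}\ge x+16\tau_2$, its last occurrence of $P_2$ starts after $x$, and the inequality fails. If $v_{\lambda'}<x-8\tau_2$, that occurrence ends before $x$, and the inequality holds. Again $O(1)$ clusters remain. So (i)--(iv) amount to one simple condition together with $(\alpha_1,\beta_1)\in Z_1$ and $(\alpha_2,\beta_2)\in Z_2$, where
\begin{align*}
Z_1&=C_\kappa\setminus\bigcup\{C_{\kappa'}:\kappa'\text{ after }\kappa,\ u_{\kappa'}\le y-16\tau_1\},\\
Z_2&=C_\lambda\setminus\bigcup\{C_{\lambda'}:\lambda'\text{ before }\lambda,\ v_{\lambda'}\ge x+16\tau_2\}.
\end{align*}
If $Z_1$ and $Z_2$ consist of $w_1$ and $w_2$ disjoint boxes, the type needs $O(w_1w_2)$ boxes.

\paragraph{Counting the boxes.}
For each type, take one co-occurrence that witnesses it, and assign the type to a cut $c$ given by Claim~\ref{claim:cut}. Since $\tau_1,\tau_2\le L/4$, we have
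\begin{equation}\label{eq:cut}
u_\kappa\le q_1+2L\le c\le y-16\tau_1\qquad\text{and}\qquad x+16\tau_2\le c\le q_2-2L\le v_\lambda.
\end{equation}
There are two cuts, so it suffices to count the boxes for one of them. Call a cluster $\kappa'$ of $F_1$ \emph{left} if $u_{\kappa'}\le c$. By \eqref{eq:cut}, $\kappa$ is left, and the shapes of all left clusters after $\kappa$ are subtracted in $Z_1$. The witness shows that $Z_1\ne\emptyset$. Hence $\kappa$ is the last left cluster of its shape, which leaves at most $n_{F_1}$ choices for $\kappa$.

Fix a representation of each shape of $F_1$ by at most two quadrants, and let $\mathcal Q$ be the set of these at most $2n_{F_1}$ quadrants. Charge each $Q\in\mathcal Q$ to the last left cluster that has a quadrant properly containing $Q$, if there is one. Let $w(\kappa)$ be one plus the number of quadrants charged to $\kappa$. These weights do not depend on $\lambda,x,y$, and they sum to at most $3n_{F_1}$ over the choices of $\kappa$.

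Suppose that $Q$ is maximal among the quadrants subtracted in $Z_1$ and is properly contained in a quadrant of $\kappa$. No left cluster after $\kappa$ has a quadrant properly containing $Q$, because that quadrant would be subtracted too. So $Q$ is charged to $\kappa$. Apply Claim~\ref{claim:stair} to each quadrant of $\kappa$, and remove the first quadrant from the boxes of the second. This writes $Z_1$ as $O(w(\kappa))$ disjoint boxes.

The mirrored argument uses the clusters $\lambda'$ of $F_2$ with $v_{\lambda'}\ge c$ and the second half of \eqref{eq:cut}. It gives weights $w'(\lambda)$ of total at most $3n_{F_2}$ such that $Z_2$ consists of $O(w'(\lambda))$ disjoint boxes. A pair $(\kappa,\lambda)$ admits at most four pairs $(x,y)$. The number of boxes is therefore $O\bigl(\sum_{\kappa,\lambda}w(\kappa)w'(\lambda)\bigr)=O(n_{F_1}n_{F_2})$.
\end{proof}

\subsection{Index}
We store the structures of Fact~\ref{fact:copies} and Lemma~\ref{lem:long}, and the trie of all substrings of length at most $L$, with perfect hashing on the children of each node. Two such substrings are in the same \emph{class} if they have the same set of occurrences. At the node of a substring we store its two segments, its class, its family, its offsets, and the list of its relevant occurrences with their non-terminals.

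We also store three collections of records. Each record has a \emph{key}. The records of a collection that share a key are kept in one structure of Lemma~\ref{lem:box}, which is found by perfect hashing. In the first two collections, $M$ is the largest length of a string in the two segments of the key. In the third, $M=8(\tau_1+\tau_2)$. Below, $A$ ranges over the non-terminals with a split, and each record remembers $A$ and the positions that define it.

\paragraph{Near co-occurrences.}
Consider $A$ and positions $q_1,q_2$ with $\max\{s_A,c_A-21L\}\le q_1<c_A$ and $0\le q_2-q_1\le20L$. For all right segments $h_1,h_2$ that meet $q_1,q_2$, respectively, we create a record with key $(h_1,h_2)$ and value $q_2-q_1$. Its box consists of the pairs $(m_1,m_2)$ with
\begin{gather*}
\max_{q\in(q_1,q_2]}r(h_1,q)<m_1\le r(h_1,q_1),\qquad\max_{q\in[q_1,q_2)}r(h_2,q)<m_2\le r(h_2,q_2),\\
c_A<q_2+m_2\le e_A,
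\end{gather*}
where an empty maximum is $0$. For $P_1\in h_1$ and $P_2\in h_2$, this box contains $(|P_1|,|P_2|)$ iff $(q_1,q_2)$ is a co-occurrence relevant for $A$.

\paragraph{Far co-occurrences with $P_1$ inside $P_2$.}
Consider $A$, a class $E$, and two successive occurrences $q_1<z$ of the strings of $E$ such that $s_A\le q_1<c_A$ and $(q_1,z]$ contains a cut of $A$. For given $A$ and $E$ there are at most two such pairs. For every left segment $h$ and right segment $h'$ that meet $z$, we create a record with key $(E,h,h')$ and value $z-q_1$. Its box consists of the pairs $(f,f')$ with
\[f\le\ell(h,z),\qquad f'\le r(h',z),\qquad z-f-q_1>20L,\qquad c_A<z+f'\le e_A.\]

\paragraph{Far co-occurrences of incomparable patterns.}
For all $A,F_1,F_2$ and every triple $(\mathcal B,x,y)$ of Lemma~\ref{lem:far}, we create a record with key $(F_1,F_2)$, box $\mathcal B$, and value $y-x$.

\begin{claim}
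The index occupies $O(g^3\log^6g)$ space.
\end{claim}
\begin{proof}
The trie and its lists take $O(gL^2)$ space. The first collection has $O(gL^2\log^2g)=O(g^3\log^6g)$ records. A trie node with exactly one child is in the class of that child, unless it spells a suffix of $S$. So there are $O(gL)$ classes, and the second collection has $O(g^2L\log^2g)$ records. The third has $O\bigl(g(\sum_Fn_F)^2\bigr)=O(g^3\log^6g)$ records by Theorem~\ref{thm:families}(4).
\end{proof}

\subsection{Query}
If a pattern is longer than $L$, then $g\log^2m=O(m)$, and we apply Lemma~\ref{lem:long}. Otherwise we look up both patterns in the trie, and stop if one is missing. We also find the first occurrence of each pattern in the other, if any, in $O(m)$ time.

Suppose that $P_2$ occurs in $P_1$, first at $f$. By Observation~\ref{obs:order}(1), the output is empty if $f\notin[a,b]$. If $f\in[a,b]$, we obtain it from the copies of the stored relevant occurrences of $P_1$.

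Suppose now that $P_2$ does not occur in $P_1$. We list the relevant co-occurrences with distance in $[a,b]$ as follows.
\begin{enumerate}
\item We query the first collection with the right segments of $P_1,P_2$ as the key, the point $(|P_1|,|P_2|)$, and the interval $[a,b]$. This returns the near ones.
\item If $P_1$ occurs in $P_2$, first at $f>0$, we query the second collection. The key consists of the class of $P_1$, the left segment of $P_2[0\dots f)$, and the right segment of $P_2[f\dots|P_2|)$. The point is $(f,|P_2|-f)$, and the interval is $[a+f,b+f]$. By Claims~\ref{claim:cut} and~\ref{claim:nested}, the pairs $(q_1,z-f)$ of the returned records are exactly the far ones. If $f=0$, there are no far ones.
\item If the patterns are incomparable, we query the third collection with the key $(F_1,F_2)$, the query point, and the interval $[a-\Delta,b-\Delta]$. By Lemma~\ref{lem:far}, this gives exactly the far ones.
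\end{enumerate}
Each relevant co-occurrence with distance in $[a,b]$ is returned once, and $M=O(m)$ in all three cases. By Observation~\ref{obs:order}(2), the output consists of the copies of their windows, which Fact~\ref{fact:copies} lists without repetition. The total time is $O(m+\occ)$. This proves Theorem~\ref{thm:main}.

\section{Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:pm}}\label{sec:pm}
A \emph{pointer-machine index} for $S$ consists of an SLP for $S$, which it may choose freely, and a directed graph of out-degree at most two with a source node. Each node is labeled by at most one non-terminal. A query explores the graph by following edges from the source. For each co-occurrence in the output, it must visit a node carrying the label of the lowest parse-tree node that covers the window. All other computation is free. This adapts the usual model for reporting problems~\cite{Cha90,AN16} to indexes that, like ours and that of~\cite{GGSS23}, first find the non-terminals with relevant co-occurrences.

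We use the counting argument of Chazelle~\cite{Cha90}, which needs different queries to share few outputs. A small grammar works against this, because reusing a non-terminal makes many queries share many outputs. We therefore build a set system that has a small grammar and in which a constant fraction of the outputs, the \emph{light} ones, are rarely shared.

Let $K$ be a large constant integer, and let $n$ be sufficiently large. Put
\[d=\lceil500(\ln n)/K\rceil,\qquad s=K^2,\qquad\rho=\bigl(1-(1-1/s)^s\bigr)^d\ge2^{-d}.\]
Let $\Omega=[d]\times[s]\times[800K]$, divided into $d$ \emph{blocks} by the first coordinate. A set $X\subseteq\Omega$ \emph{hits} $W\subseteq\Omega$ if $X\cap W$ intersects every block. It hits $W$ \emph{lightly} if in addition $|X\cap W|\le1.8d$.

\begin{lemma}\label{lem:sets}
There are $X_1,\dots,X_n,W_1,\dots,W_n\subseteq\Omega$ such that:
\begin{enumerate}
\item each $W_j$ is hit by at most $2\rho n$ of the $X_i$, and is hit lightly by at least $\rho n/8$ of them;
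\item for any $K$ of the $W_j$, at most $K$ of the $X_i$ hit all of them lightly.
\end{enumerate}
\end{lemma}
\begin{proof}
Form each $W_j$ by choosing a uniformly random third coordinate for every pair in $[d]\times[s]$. Let $\theta=ds/(100K)\ge5\ln n$. Two of these sets share at least $\theta$ elements with probability at most
\[\binom{ds}{\lceil\theta\rceil}(800K)^{-\lceil\theta\rceil}\le(e/8)^{\theta}\le n^{-5}.\]
So we can fix sets $W_j$ whose pairwise intersections have fewer than $\theta$ elements. Now let each $X_i$ contain each element of $\Omega$ independently with probability $1/s$.

A set $X_i$ hits $W_j$ with probability $\rho$. Given a hit, each block contributes at most $1/(1-1/e)<1.6$ elements to $X_i\cap W_j$ in expectation. Markov's inequality for $|X_i\cap W_j|-d$ shows that the hit is light with probability at least $1-0.6/0.8=1/4$. As $\rho n\ge\sqrt n$ for large $K$, Chernoff bounds give (1) with probability $1-o(1)$.

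For (2), fix $i$ and $K$ of the sets $W_j$, and expose $X_i$ on these sets one after another. When we reach a set $W$, fewer than $K\theta=ds/100$ of its elements have been exposed. Condition on everything exposed so far. The number $Y$ of new elements of $X_i\cap W$ is binomial with mean in $[0.99d,d]$. There are two cases.
\begin{itemize}
\item The exposed part of $X_i\cap W$ intersects at least $0.9d$ blocks. A light hit then requires $Y\le0.9d$, which has probability at most $\exp(-(0.09d)^2/(2d))\le e^{-d/250}$.
\item It intersects fewer blocks. A hit then requires a new element in each of more than $0.1d$ given blocks, which has probability at most $(3/4)^{0.1d}\le e^{-d/250}$.
\end{itemize}
So $X_i$ hits all $K$ sets lightly with probability at most $e^{-Kd/250}\le n^{-2}$. By the union bound, (2) fails with probability at most $n^K\cdot n^{K+1}\cdot n^{-2(K+1)}=1/n$.
\end{proof}

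\paragraph{The string.}
The letters are $0$ and $x_i,y_i,\#_i$ for $i\in[n]$. A \emph{transversal} is a subset of $\Omega$ with one element in each block. For a transversal $t$, let $U_t$ be the letter $0$ followed by all $x_i$ with $t\subseteq X_i$, and define $V_t$ in the same way with $y_i$. Let
\[D_j=\Bigl(\prod_{t\subseteq W_j}U_t\Bigr)\,\#_j\,\Bigl(\prod_{t\subseteq W_j}V_t\Bigr),\qquad b=\max_j|D_j|,\qquad S=D_10^bD_20^b\cdots0^bD_n.\]
Giving each $U_t$ and $V_t$ its own non-terminal yields an SLP of size $g=O(n(800Ks)^d)=n^{1+O((\log K)/K)}$, and $g\ge n$. Fix $K$ so large that $g\le n^{1+\eps/10}$ and $\rho^2\ge n^{-\eps/10}$ for all large $n$.

Each of $x_i$ and $y_i$ occurs in $D_j$ iff $X_i$ hits $W_j$. So the query $(x_i,y_{i'},[0,b])$ has exactly one output in each $D_j$ for which both $X_i$ and $X_{i'}$ hit $W_j$, and no other outputs. Call this output \emph{light} if both hits are light. Put $\Lambda=\rho^2n^3$. By Lemma~\ref{lem:sets}(1), the $n^2$ queries have at most $4\Lambda$ outputs in total, and at least $\Lambda/64$ of them are light.

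The window of an output in $D_j$ contains the unique letter $\#_j$. In any SLP, the non-terminal required for this output therefore labels a single parse-tree node, and its split lies inside $D_j$. Hence each node of the index serves at most one of the strings $D_j$.

\paragraph{Counting.}
Suppose that an index with $H$ nodes meets the time bound for $c=\eps/(40000K^2)$. Since $g^{1-\eps}\le\rho^2n$ and $\log g\le2\log n$, the queries visit $T\le(1+8c\log n)\Lambda$ nodes in total. Let $h=\lfloor\eps\log n/(10K)\rfloor$, with logarithms in base two.

The nodes visited by a query form a tree rooted at the source. Cut its Euler tour into \emph{pieces} of $h$ nodes, the last one possibly shorter. All queries together give at most $2T/h+n^2$ pieces. Assign each light output to one piece of its query that contains a node serving it, and call a piece \emph{rich} if it receives at least $K$ outputs. The other pieces receive at most
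\[K(2T/h+n^2)\le\bigl(160K^2c/\eps+o(1)\bigr)\Lambda\le\Lambda/128\]
light outputs. A piece receives at most $h$ outputs, so at least $\Lambda/(128h)$ pieces are rich.

Describe a rich piece by its topmost node, by $K$ nodes that serve outputs assigned to it, and by its query. Different pieces have different descriptions. The $K$ nodes are reachable from the topmost one in fewer than $h$ steps, so there are at most $H\cdot2^{hK}\le Hn^{\eps/10}$ choices for the nodes. They determine $K$ different sets $W_j$, so Lemma~\ref{lem:sets}(2) leaves at most $K^2$ choices for the query. It follows that $H=\Omega(n^{3-\eps/5}/\log n)$. For large $n$ this exceeds $n^{3-0.7\eps}\ge g^{3-\eps}$. \qed

\subsection{Proof of Theorem~\ref{thm:ram}}
As in the reduction of Bille et al.~\cite{BGPS21}, the two patterns name two sets. Compression lets the distance name a third.

Let $Y_1,\dots,Y_k$ be non-empty sets of total size $n$. For each element $e$, let $U_e$ be the string of length $k$ whose $i$th letter is $x_i$ if $e\in Y_i$, and $0$ otherwise. Define $V_e$ in the same way with $y_i$. The text is the concatenation of the strings $U_e0^hV_e0^{3k}$ over all pairs $(h,e)$ with $e\in Y_h$, so $N=O(n^2)$. All of $0^1,\dots,0^{3k}$ can be derived with $O(k)$ productions. After that, $U_e$ and $V_e$ need $O(1)$ productions for each set containing $e$. Thus $g=O(n)$.

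The string for $(h,e)$ contains a co-occurrence of $x_i,y_j$ iff $e\in Y_i\cap Y_j$, and its distance is then $k-i+h+j<3k$. A co-occurrence spanning two such strings has distance greater than $3k$. Hence the query $(x_i,y_j)$ with $a=b=k-i+h+j$ has exactly $|Y_i\cap Y_j\cap Y_h|$ outputs. We run it for the time allowed when $\occ=0$. The three sets have no common element iff it finishes with an empty output. \qed

\appendix
\section{Proof omitted from Section~\ref{sec:index}}\label{app:long}
\begin{proof}[Proof of Lemma~\ref{lem:long}]
The first part follows the usual approach to compressed pattern matching (see~\cite{GG22}), and the last uses a periodicity argument from~\cite{GGSS23}. We store the SLP, the structure of Fact~\ref{fact:copies}, and a hash table that renames the letters of $S$ to integers in $[1,g]$. If a pattern contains any other letter, the output is empty.

For both patterns and their reverses, we build in $O(m+g)$ time the suffix array, a structure for constant-time longest common prefix queries, and the table of longest borders of prefixes. (A \emph{border} is a proper prefix that is also a suffix.) We then process the non-terminals bottom-up. Productions $A\to\sigma$ take constant time, so consider $A\to BC$. Positions below are relative to $\str A$, and candidates that do not exist are ignored.

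\paragraph{Occurrences crossing the split.}
Fix $P=P_i$. Let $\pre_i(A)$ and $\suf_i(A)$ be the longest prefix and the longest suffix of $\str A$ that occur in $P$, represented as fragments of $P$. If $\pre_i(B)\ne\str B$, then $\pre_i(A)=\pre_i(B)$. Otherwise $\pre_i(A)$ is the longest prefix of $\pre_i(B)\pre_i(C)$ that occurs in $P$, and binary search in the suffix array finds it in $O(\log m)$ time. We compute $\suf_i(A)$ symmetrically.

Let $\Pi_i$ be the set of occurrences of $P$ in $\str A$ that cross the split. There is one with $k$ letters in $\str B$, for $0<k<|P|$, iff $P[0\dots k)$ is a suffix of $\suf_i(B)$ and $P[k\dots|P|)$ is a prefix of $\pre_i(C)$. Write $\suf_i(B)=P[j'\dots j)$. The first condition says that $k\le j-j'$ and that $k$ is $j$ or a border length of $P[0\dots j)$. By the periodicity lemma, the lengths of the latter kind in $[j/2,j]$ are $j,j-p,j-2p,\dots$, where $p$ is the period of $P[0\dots j)$. The border table gives the next smaller length, and we repeat from there. This yields $O(\log m)$ arithmetic progressions with disjoint ranges.

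The second condition is symmetric. Only $O(\log m)$ pairs of progressions from the two lists have overlapping ranges, and we intersect each pair in $O(\log m)$ time by Euclid's algorithm. The occurrences in $\Pi_i$ lie in a fragment shorter than $2|P|$, so they form a single progression, again by the periodicity lemma. We recover it from its minimum, maximum, and size. From $\Pi_i$ and the values for $B$ and $C$, we also get the leftmost and the rightmost occurrence of $P$ in $\str A$.

If $P_2$ occurs in $P_1$, we now know the relevant occurrences of $P_1$, and we finish by Observation~\ref{obs:order}(1) and Fact~\ref{fact:copies}. Assume from now on that it does not.

\paragraph{Predecessors.}
Let $\pi(A)$ be the last occurrence of $P_1$ in $\str A$ that starts before the suffix $\suf_2(A)$. Given a position $t$ inside the suffix $\suf_2(B)$ of $\str B$, we can find the last occurrence of $P_1$ in $\str A$ up to $t$ in constant time. It is the largest of three candidates: $\pi(B)$, the last element of $\Pi_1$ up to $t$, and the last occurrence up to $t$ contained in $\suf_2(B)$. As $\suf_2(B)$ is a fragment of $P_2$, the third candidate can be read from an $O(m)$-size predecessor table for the occurrences of $P_1$ in $P_2$. The same method finds the last occurrence strictly before $t$.

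This also gives $\pi(A)$. If $\suf_2(A)$ is longer than $\str C$, it starts inside $\suf_2(B)$, and we use the query just described. Otherwise $\suf_2(A)=\suf_2(C)$, and $\pi(A)$ is the largest of $|\str B|+\pi(C)$, $\max\Pi_1$, and the rightmost occurrence of $P_1$ in $\str B$.

\paragraph{Relevant co-occurrences.}
If $(q_1,q_2)$ is relevant for $A$, then $q_2$ is in $\Pi_2$ or is the leftmost occurrence of $P_2$ in $\str C$. We can test such a candidate in constant time. If $q_2\in\Pi_2$, it lies inside $\suf_2(B)$, and a predecessor query gives $q_1$. In the other case, $P_1$ must have no occurrence in $\str C$ up to $q_2$, and $q_1$ is the larger of $\max\Pi_1$ and the rightmost occurrence of $P_1$ in $\str B$. It remains to check that the occurrence of $P_2$ preceding $q_2$ is smaller than $q_1$. That occurrence is in $\Pi_2$ or is the rightmost one in $\str B$.

Let $p$ be the difference of the progression $\Pi_2$, and let $q_2$ be any of its elements but the first. Then $q_2$ completes a co-occurrence iff $P_1$ has an occurrence in $(q_2-p,q_2]$. All such occurrences lie inside $\str A[q_2-p\dots q_2+|P_2|)=P_2[0\dots p)\,P_2$. This string does not depend on $q_2$, so the outcome and the distance are the same for all these elements.

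Three tests therefore determine all co-occurrences relevant for $A$, grouped by distance. We list the groups with distance in $[a,b]$ and apply Fact~\ref{fact:copies}. The total time is $O(m+g\log^2m+\occ)$.
\end{proof}

\end{document}
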